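# A Leonard theorem for biorthogonal rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify finite families of rational functions with simple poles that satisfy a nondegenerate three-term generalized eigenvalue problem both in the degree and in the variable. If the family is larger than an absolute constant, it is the elliptic hypergeometric family of Spiridonov and Zhedanov or a limit of it. No grid, algebra or hypergeometric form is assumed. Some lower bound on the size is necessary: the statement fails for families of four, five and six functions.

## 1. Introduction

### Previous results

Leonard's theorem [L, T] says that a finite family of orthogonal polynomials satisfying a three-term difference equation is a $q$-Racah family or a limit of one. It is the reason the finite Askey scheme is complete. Tsujimoto, Vinet and Zhedanov [TVZ1] began a program of extending that scheme to bispectral rational functions. Such a scheme needs its own completeness theorem. The best previous results I know are these.

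- Wilson [W] found bispectral rational functions of type ${}_{10}W_9$. Spiridonov and Zhedanov [SZ1] found their elliptic extension, the most general known family. As I recall, the expectation that it is maximal also goes back to them.
- Elliptic grids are the most general grids carrying a divided difference operator that lowers the number of poles of rational functions [SZ2]. There the operator is assumed to exist.
- Meta algebras have been constructed for particular families, including the Hahn and Racah cases [TVZ1, C2].
- Crampé, Groenevelt, Labriet, Morey, Vinet and Wagenaar [C1] introduced Leonard trios, whose overlap coefficients are bispectral rational functions. They classified the trios built from two $q$-Racah Leonard pairs and wrote that the general classification "seems out of reach". See also [C3].

### New results

Let $W=(W_n(x))_{0\le n,x\le N}$ be an invertible complex matrix. Let $z_0,\dots,z_N$ be distinct, and let $\lambda_0,\dots,\lambda_N$ be distinct. Call $(W,z,\lambda)$ a **bispectral system** if there are tridiagonal pencils $A(\lambda)=A^1-\lambda A^0$ and $A^*(z)=A^{*1}-zA^{*0}$ with

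$$\sum_{x'}A_{xx'}(\lambda_n)W_n(x')=0,\qquad \sum_{n'}A^*_{nn'}(z_x)W_{n'}(x)=0. \tag{1}$$

Call it **nondegenerate** if the pencils satisfy the following conditions.

- **(N1)** $A_{x,x\pm1}(\lambda_n)\ne0$ for all $n$, and likewise $A^*_{n,n\pm1}(z_x)\neq0$ for all $x$.
- **(N2)** The polynomial $A_{xx}$ is linearly independent of $A_{x-1,x}$, and also of $A_{x+1,x}$. The same holds for $A^*$.
- **(N3)** For $1\le x\le N-2$, columns $x,x+1$ of $A^0$ and of $A^1$ are four linearly independent vectors.

These open conditions play the role of irreducibility in Leonard's theorem. All three hold for a pencil $J-\lambda I$ with $J$ irreducible tridiagonal.

The **poles** $\alpha_1,\dots,\alpha_N\in\mathbb P^1$ are defined by $A^*_{n-1,n}(\alpha_n)=0$. By the recurrence, $W_n(x)/W_0(x)$ is a rational function of $z_x$ with poles among $\alpha_1,\dots,\alpha_n$.

To describe the elliptic family, put $\theta(a)=\prod_{i\ge0}(1-ap^i)(1-p^{i+1}/a)$ and $(a)_k=\prod_{i=0}^{k-1}\theta(aq^i)$. Several arguments denote a product. Take generic parameters with $0<|p|<1$, $t_0t_1=q^{-N}$ and $t_0t_1t_2t_3uv=q$, and set

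$$V_n(\xi)=\sum_{k=0}^n\frac{\theta(t_0q^{2k}/u)}{\theta(t_0/u)}\,
\frac{\left(\frac{t_0}u,\ t_0\xi,\ \frac{t_0}\xi,\ \frac q{ut_1},\ \frac q{ut_2},\ \frac q{ut_3},\ q^{-n},\ \frac{q^n}{uv}\right)_k}
{\left(q,\ \frac q{u\xi},\ \frac{q\xi}u,\ t_0t_1,\ t_0t_2,\ t_0t_3,\ \frac{t_0q^{n+1}}u,\ t_0vq^{1-n}\right)_k}\,q^k. \tag{2}$$

An **elliptic system** is given by

$$W_n(x)=\kappa_n\kappa'_x\,V_n(t_0q^x),\qquad z_x=\zeta(t_0q^x),\qquad \lambda_n=\zeta^*(q^n).$$

Here $\kappa_n,\kappa'_x\neq 0$, and $\zeta,\zeta^*$ are functions of degree two on $\mathbb C^*/p^{\mathbb Z}$ with $\zeta(\xi)=\zeta(1/\xi)$ and $\zeta^*(\xi)=\zeta^*(uv/\xi)$. Elliptic systems are bispectral, and Wilson's functions and the $q$-Racah polynomials are limits of them [SZ1, R]. Let $\mathcal E_N$ be the closure of the set of elliptic systems in the space of triples $(W,z,\lambda)$.

**Theorem A.** *There is an absolute constant $N_0$ with the following property. Every nondegenerate bispectral system with $N\ge N_0$ and distinct poles belongs to $\mathcal E_N$, after renumbering the indices $n$ and $x$. Conversely, a generic elliptic system is nondegenerate and has distinct poles.*

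**Theorem B.** *For $N=3,4,5$ there are nondegenerate bispectral systems with distinct poles that do not belong to $\mathcal E_N$ under any renumbering.*

Overlap coefficients of Leonard trios satisfy (1) [C1, Prop. 2.3]. So Theorem A determines them for every large trio with nondegenerate pencils and distinct poles. Nothing is assumed about the poles in the dual variable, which all coincide for the Hahn functions of [TVZ1].

Renumbering arises naturally. A combination of rows $0,1,2$ of $A$ vanishes in column $1$, so interchanging $x=0$ and $x=1$ gives another solution of (1).

I have not computed $N_0$. Systems with repeated poles are not classified here, although Proposition 3 applies to them.

The proof first constructs a curve of genus one from the two equations (§3) and places the poles on it (§4). It then puts the difference operator in normal form (§§5–7) and deforms the curve to a smooth one (§8). The basis in §2 adapts Terwilliger's split basis [T]. The operators in §§6–8 are related to the Sklyanin-type operators of [R] and the rational Heun operators of [TVZ2].

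**Conventions.** In §§2–8 the system is nondegenerate and $N$ is large. Distinctness of the poles is used only from §5 on. The symbol $O(1)$ denotes an absolute constant. "Almost all" means all but $O(1)$, and "many" means at least $N/O(1)$. An interval is *long* if it has many elements. We repeatedly use the fact that a function of degree $O(1)$ on an irreducible curve vanishes identically if it has many zeros.

## 2. Relations and the split basis

The problem is invariant under Möbius transformations of $z$ and $\lambda$, and under rescaling the rows and columns of $W$. We may therefore assume that all off-diagonal entries $A_{x,x\pm1}$, $A^*_{n,n\pm1}$ have finite zeros. By (N1) and invertibility, we may also normalize $W_0(x)=W_n(0)=1$. Put

$$\pi_k=\prod_{i=0}^{k-1}(z-z_i),\quad \varpi_k=\prod_{i=1}^k(z-\alpha_i),\quad \phi_k=\frac{\pi_k}{\varpi_k},\quad \chi_k=\frac{\pi_k}{\varpi_{k+1}}.$$

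Let $\mathcal P_m$ be the polynomials of degree at most $m$. A star denotes the dual object, obtained by exchanging $(x,z)$ with $(n,\lambda)$. Thus $\alpha^*_x$ is the zero of $A_{x-1,x}$. By (N1), no $\alpha_k$ is a $z_x$ and no $\alpha_k^*$ is a $\lambda_n$.

The recurrence gives $W_n(x)=R_n(z_x)$, where $R_n=U_n/\varpi_n$ and $U_n\in\mathcal P_n$. Since $W$ is invertible, $R_0,\dots,R_n$ is a basis of $\mathcal P_n/\varpi_n$. Also $U_{n+1}(\alpha_n)$ is a nonzero multiple of $A^*_{nn}(\alpha_n)U_n(\alpha_n)$. With (N2), these two facts give

$$U_n(\alpha_n)\ne0,\qquad U_{n+1}(\alpha_n)\ne0. \tag{3}$$

A *row* is a finite sum $\sum r_i(\lambda)\,\mathrm{ev}_{y_i}$ of evaluations, with $\deg r_i\le1$. A *relation* is a row supported on the grid $\{z_x\}$ that kills $W_n$ at $\lambda=\lambda_n$ for every $n$.

**Lemma 1.**

(a) *The rows of $A$ form a basis of the relations, and $\det A(\lambda)$ is a nonzero multiple of $\prod(\lambda-\lambda_n)$.*

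(b) *A nonzero relation supported on at most three points, not including $z_N$, is a multiple of a row of $A$ or has support $\{z_0,z_b,z_{b+1}\}$ with $b\ge1$. In particular its support has at least two points, and exactly two only if it is $\{z_0,z_1\}$.*

(c) *A row supported on $z_0,\dots,z_m$ that kills $W_n$ at $\lambda_n$ for all $n\le m+1$ is a relation.*

*Proof.* Take a combination of rows $a,\dots,b$ of $A$ with nonzero extreme coefficients. By (N1) and (N2), its entries in the columns $\{a-1,a,b,b+1\}\cap[0,N]$ are nonzero. So the rows are independent. They span the relations, which form a space of dimension $N+1$ because $W$ is invertible. This also proves (b).

Regarding the $W_n$ as columns, we have $A(\lambda)W=A^0W\operatorname{diag}(\lambda_n-\lambda)$. Independence of the rows makes $A^0$ invertible, which gives the determinant.

For (c), the function $\sum r_x(\lambda)R^*_x(\lambda)$ has a numerator of degree at most $m+1$ with $m+2$ zeros. ∎

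Fix any $\alpha_0^*\notin\{\lambda_n\}$.

**Lemma 2.** *There are constants $\gamma_k\ne0$ such that a pencil $L(\lambda)$ of linear maps on $\mathcal P_m/\varpi_m$ satisfies $L(\lambda_n)R_n=0$ for all $n\le m$ if and only if $L(\lambda_0)1=0$ and, for $0\le k<m$,*

$$L(\lambda_{k+1})\phi_{k+1}=\gamma_k\,L(\alpha_k^*)\phi_k. \tag{$S_k$}$$

*Proof.* The matrices $(\phi_k(z_x))$ and $(\phi^*_l(\lambda_n))$ are triangular and invertible. Write $W_n(x)=\sum c_{kl}\phi_k(z_x)\phi_l^*(\lambda_n)$. Since $R_n\in\operatorname{span}(\phi_0,\dots,\phi_n)$, we have $c_{kl}=0$ for $l<k$. By duality $c$ is diagonal, and it is invertible.

Put $e_k=c_{kk}/(\lambda_k-\alpha_k^*)$. In the $k$-th term, interpolate $L(\lambda)$ at $\lambda_k$ and $\alpha_k^*$. This gives

$$L(\lambda_n)R_n=e_0(\lambda_n-\alpha_0^*)L(\lambda_0)1+\sum_{k<n}(\lambda_n-\lambda_k)\phi_k^*(\lambda_n)\big[e_{k+1}L(\lambda_{k+1})\phi_{k+1}-e_kL(\alpha_k^*)\phi_k\big].$$

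This system is triangular with nonzero diagonal. Take $\gamma_k=e_k/e_{k+1}$. ∎

For a row, $(S_k)$ reads $\sum_i d_k(r_i,y_i)\chi_k(y_i)=0$, where

$$d_k(r,y)=r(\lambda_{k+1})(y-z_k)-\gamma_k\,r(\alpha_k^*)(y-\alpha_{k+1}).$$

This is a nondegenerate form of bidegree $(1,1)$ in $(r,y)\in\mathbb P^1\times\mathbb P^1$.

Let $k\ge1$. By (N2), $d_k(A_{kk},z_k)\ne0$. Applying $(S_k)$ to row $k$ of $A$ therefore gives

$$d_k(\lambda-\alpha_{k+1}^*,\,z_{k+1})\ne0. \tag{4}$$

The form $d_{k+1}$ vanishes at this point. So $d_k$ and $d_{k+1}$ are not proportional, and they have at most two common zeros.

## 3. The curve

A *biquadratic* is a reduced symmetric curve $E(z,w)=0$ of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$ that contains neither the diagonal nor a horizontal or vertical line. Put $\Omega=(w-z)E(z,w)$, and let $\mathcal N(y)$ be the set of roots of $\Omega(y,\cdot)$. Distinct points $y,y'$ are *adjacent* if $E(y,y')=0$.

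For $H\in\mathbb C(z)[w]$ with $\deg_wH\le2$, define

$$(L_Hf)(z)=\sum_{w\in\mathcal N(z)}\operatorname{Res}_w\frac{H(z,w)f(w)}{\Omega(z,w)}.$$

At a generic $z$, the coefficient of $f(w)$ is $H/\Omega_w$. These operators are closed under left and right multiplication by rational functions. Lagrange interpolation gives

$$L_H\Big[\frac1{w-a}\Big]=-\frac{H(z,a)}{\Omega(z,a)}. \tag{5}$$

Put $K=\lfloor 2N/3\rfloor$.

**Proposition 3.** *There are a biquadratic $E$ and a pencil $L(\lambda)=L_{H^1-\lambda H^0}$, with coefficients of degree $O(1)$, such that:*

(a) *$L(\lambda_n)R_n=0$ for $n\le K$.*

(b) *Almost every $x\le K$ is **good**: $\mathcal N(z_x)=\{z_{x-1},z_x,z_{x+1}\}$, and the row of $L$ at $z_x$ is a nonzero multiple of row $x$ of $A$.*

(c) *For all $k\le K$, the function $\phi_k(w)/\phi_k(z)$ has degree $O(1)$ on $E$.*

*Proof. Step 1: a variety of bounded degree.* To each $x\in[K+5,N-2]$ attach the point of $\mathbb C^{23}$ consisting of $z_{x-2},\dots,z_{x+2}$ and the coefficients of rows $x-1,x,x+1$ of $A$. Start with this set $\Sigma$ and with $X=\mathbb C^{23}$.

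Suppose a polynomial of degree at most $30$ vanishes on $\Sigma$ but not on $X$. Replace $X$ by the irreducible component of its zero set in $X$ that contains the most points of $\Sigma$, and replace $\Sigma$ by $\Sigma\cap X$. This process stops within 23 steps. By Bézout's theorem we obtain an irreducible $X$ of degree $O(1)$ containing many of the points. Every polynomial of degree at most $30$ that vanishes on $\Sigma$ now vanishes on $X$.

On $X$ we have five distinct nonconstant functions $y_{-2},\dots,y_2$ and three rows, all of whose coefficients $r_i$ are nonzero.

*Step 2: the three rows satisfy $(S_k)$ on $X$ for $k\le K$.* Fix one of the rows and form the vectors

$$\mathbf c_k=(\chi_k(y_i))_i,\qquad \mathbf v_k=(d_k(r_i,y_i)\chi_k(y_i))_i\quad\text{in }\mathbb C(X)^3.$$

The degree of a nonzero vector will mean the least degree of a polynomial vector proportional to it. We have $\deg\mathbf c_0\le2$ and $\deg\mathbf c_{k+1}\le\deg\mathbf c_k+3$.

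If $\deg\mathbf c_k\le28$, then $(S_k)$ becomes a polynomial equation of degree at most $30$. It holds on $\Sigma$, where $\mathbf c_k$ is finite and nonzero, so it holds on $X$. It therefore suffices to prove $\deg\mathbf c_k\le28$ by induction. This is clear for $k\le4$.

Assume $(S_l)$ for $l\le k$, where $k\geq4$. Since $y_i$ is nonconstant, the $i$-th entries of $\mathbf v_l$ and $\mathbf v_{l+1}$ cannot both vanish when $l\ge1$. So if $\mathbf v_{l'},\mathbf v_l$ are successive nonzero vectors with $1\le l'<l\le k$, then $l-l'\le2$. There are two cases.

- They are not proportional. Then $(S_{l'})$ and $(S_l)$ are independent linear equations for $\mathbf c_{l'}$, with coefficients of degrees at most $2$ and $8$. Thus $\deg\mathbf c_{l'}\le10$, $\deg\mathbf c_l\le16$ and $\deg\mathbf v_l\le18$.
- They are proportional. Then they have the same degree and no zero entry, so $\deg\mathbf c_l\le\deg\mathbf v_l+4$.

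The first nonzero $\mathbf v_l$ with $l\ge1$ has $l\le 2$ and degree at most $10$. Hence $\deg\mathbf v_l\le18$ and $\deg\mathbf c_l\le22$ whenever $\mathbf v_l\ne0$. The last such $l$ is at least $k-1$, so $\deg\mathbf c_{k+1}\le28$.

The linear equation $L(\lambda_0)1=0$ also holds on $X$. By Lemma 2, the three rows kill $R_n$ at $\lambda_n$ for $n\le K$.

*Step 3: the biquadratic.* Let $\Gamma$ be the smooth complete model of a generic curve section of $X$. On $\Gamma$, the coordinates and all ratios $\chi_k(y_i)/\chi_k(y_0)$ with $k\le K$ have degree $O(1)$.

For almost all $j<K$, every point $P$ with $y_0(P)=z_j$ therefore has these properties:

- the $y_i(P)$ are finite, distinct and different from $z_0$;
- the coefficients of the three rows are finite and nonzero at $P$;
- the ratios $\chi_K(y_i)/\chi_K(y_0)$ are finite at $P$.

Since $\chi_K(z_j)=0$, all five $y_i(P)$ lie in $\{z_1,\dots,z_{K-1}\}$. By Lemma 1(c) and (b), the three rows at $P$ are multiples of rows of $A$. Their supports all contain $z_j$, and the outer two share only $z_j$. So the middle one is row $j$, and $\{y_{\pm1}(P)\}=\{z_{j\pm1}\}$.

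A function of degree $O(1)$ on $\Gamma$ that is constant on each of many fibres of $y_0$ lies in $\mathbb C(y_0)$. Otherwise the discriminant of its minimal polynomial would have too many zeros. Apply this to $y_1+y_{-1}$, to $y_1y_{-1}$, and to the ratios of the coefficients of $\sum_i r_i(\lambda)\prod_{i'\ne i}(w-y_{i'})$ for the middle row. We obtain a primitive polynomial $E(z,w)$, quadratic in $w$, whose roots at $z=y_0$ are $y_{\pm1}$, and a pencil $L$ satisfying (a)–(c).

The curve $E$ is reduced and contains no horizontal or vertical line and no diagonal, because the $y_i$ are nonconstant and distinct. By (b), each component contains many points $(z_j,z_{j\pm1})$ at which $E(w,z)$ also vanishes. So $E(z,w)$ divides $E(w,z)$, and $E$ has bidegree $(2,2)$. It is symmetric, since an antisymmetric polynomial vanishes on the diagonal. ∎

Reversing the order of the $x$'s gives the same $E$ and, up to a factor in $\mathbb C(z)$, the same $L$. Indeed the two constructions agree at almost all grid points in the middle third. So almost all $x\in[0,N]$ are good.

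**Geometry of $E$.** The curve $E$ has arithmetic genus one and trivial dualizing sheaf. It has an automorphism $\tau(z,w)=(w,z')$, where $z,z'$ are the roots of $E(w,\cdot)$. A *chain* is a sequence $(y_i)$ with $\tau(y_{i-1},y_i)=(y_i,y_{i+1})$. There are two possibilities.

- $E$ is irreducible. Then $\tau$ preserves $dz/E_w$, so it is a translation of the smooth locus.
- $E=E_1\cup E_2$, where $E_i$ is the graph of a Möbius map $s_i$. Either $s_2=s_1^{-1}$ and $\tau$ preserves the components, or both $s_i$ are involutions and $\tau$ exchanges them. In the coordinate $z$, the map $\tau^2$ is $\sigma=s_2^{-1}s_1$ on $E_1$ and $\sigma^{-1}$ on $E_2$. The components are glued along the fixed scheme $F$ of $\sigma$, which has length two.

In all cases the smooth points have a common period under $\tau$, possibly infinite. It is at least $N/O(1)$, because there is a long interval of good $x$. In particular the adjacency graph has no short cycles.

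Let $\mu=H^1/H^0$, regarded as a rational function on $E$. For almost all $x,n\le K$,

$$\mu(z_x,z_{x+1})=\alpha^*_{x+1},\qquad \mu^*(\lambda_n,\lambda_{n+1})=\alpha_{n+1}. \tag{6}$$

## 4. The poles

Let $I=(j,j']\subset[1,K]$. Call $k\in I$ *new* if $\alpha_k\ne\alpha_i$ for $j<i<k$.

**Lemma 4.** (a) *For almost all new $k$, the indices $k\pm1$ are new, and*

$$\mathcal N(\alpha_k)=\{\alpha_{k-1},\alpha_k,\alpha_{k+1}\},\qquad \mu(\alpha_k,\alpha_{k-1})=\lambda_{k-1}. \tag{7}$$

(b) *If $I$ is long and $\alpha_k=\kappa$ for all $k\in I$, then $\mathcal N(\kappa)=\{\kappa\}$.*

*Proof.* Put $\psi_k=\phi_k/\phi_j$. The function $\psi_k(w)/\psi_k(z)$ has degree $O(1)$ on $E$. If $y$ is a pole of $\psi_k$ and an adjacent point $y'$ is not, this function vanishes at $(y,y')$ to at least the order of the pole. This proves (b).

For (a), form the adjacency graph on the points $\alpha_k$ with $k$ new, and label $\alpha_k$ by $k$. The same observation gives:

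$(*)$ For each $k$, only $O(1)$ adjacencies lead out of the set of vertices with label at most $k$.

Call a vertex $y$ *ordinary* if $\mathcal N(y)$ consists of three vertices and the three coefficients of $\phi_j^{-1}L\phi_j$ at $y$ are finite and nonzero. Almost all vertices are ordinary.

Let $y$ be ordinary, and let $a<b<c$ be the labels in $\mathcal N(y)$. By (3), $R_a/\phi_j$ has a pole at $\alpha_a$, and it has none at $\alpha_b$ or $\alpha_c$. By Proposition 3(a), the coefficient at $\alpha_a$ vanishes at $\lambda_a$. If $b>a+1$, the same argument applied to $R_{a+1}$ shows that it also vanishes at $\lambda_{a+1}$. That is impossible, so $b=a+1$.

Call an ordinary vertex a *peak* if its label exceeds that of a neighbour by more than one. Because $b=a+1$, the two neighbours of a peak have smaller, consecutive labels. If we delete the peaks from a path of ordinary vertices, successive remaining labels differ by one. They therefore run monotonically through an interval. This rules out cycles of ordinary vertices, so the ordinary vertices form $O(1)$ paths.

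The label of a deleted peak exceeds the maximum of the interval. By $(*)$, each path has $O(1)$ peaks. Hence almost every vertex $k$ has neighbours $k\pm1$, and (7) follows. ∎

## 5. The function $\mu$ has degree at most two

From now on the poles are distinct, so (7) holds for almost all $k\le K$. Let $\mathcal M=\mathcal O_E+\mu\mathcal O_E$.

**Lemma 5.** $\chi(\mathcal M)=\operatorname{length}(\mathcal M/\mathcal O_E)\le2$.

*Proof.* Put $\Phi(P)=(\mu(P),\mu(\tau^{-1}P))$, and define $\Phi^*$ dually. Call a component of $E$ *matched* if $\Phi$ maps it into $E^*$ and satisfies

$$\Phi^*\Phi=\mathrm{id},\qquad \tau^*\Phi\tau=\Phi$$

on it. By (6) and (7), these conditions hold at $P=(\alpha_{k+1},\alpha_k)$ for almost all $k\le K$, with $\Phi(P)=(\lambda_k,\lambda_{k+1})$. So every component containing many of these points is matched.

This covers all components unless $E$ is reducible and $\tau$ preserves its components. In that case one component, say $E_1$, is matched. Choose a long interval of good $x$ in the middle third. After reversing $x$ if necessary, the points $(z_x,z_{x+1})$ of this interval lie on $E_2$. Apply the dual of Lemma 4 to the values $\alpha^*_{x+1}=\mu(z_x,z_{x+1})$.

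If $\mu$ is nonconstant on $E_2$, many of these values are distinct. The matching conditions then hold at many points $P=(z_x,z_{x+1})$, with $\Phi(P)=(\alpha^*_{x+1},\alpha^*_x)$, so $E_2$ is matched. If $\mu$ equals a constant $\kappa$ on $E_2$, then $\mathcal N^*(\kappa)=\{\kappa\}$.

A Möbius change of $\mu$ does not change the isomorphism class of $\mathcal M$. So assume $\mu$ is finite above the singular points. Then $\chi(\mathcal M)=\deg\mu+\epsilon$. Here $\deg\mu$ is the total degree on the normalization, and $\epsilon$ is the length of the submodule generated by $\mu$ in $\widetilde{\mathcal O}/\mathcal O$ at the singular points.

*Case 1: $E$ is irreducible.* The map $\Phi$ is birational onto a component of $E^*$, so $\deg\mu\le2$. Also $\epsilon\le1$, and $\epsilon=0$ if $E$ is smooth.

Suppose $E$ is singular and $\deg\mu=2$. Then $E^*$ is irreducible and rational, and $\Phi$ identifies the normalizations, conjugating $\tau$ to $\tau^{*-1}$. The fixed points on each normalization are exactly the points above the singularity: two for a node, one for a cusp. They determine the singular curve. So $\Phi$ is an isomorphism and $\epsilon=0$.

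When $E$ is reducible, write $\mu_i(z)$ for the restriction of $\mu$ to $E_i$. Then $\epsilon$ is the length of the ideal $(\mu_1-\mu_2)\subset\mathcal O_F$.

*Case 2: both components are matched.* They map birationally onto different components of $E^*$. Hence $\mu_1,\mu_2$ are Möbius maps and $\mu_1\sigma\mu_1^{-1}=\mu_2\sigma\mu_2^{-1}$. Since $\sigma^2\ne1$, a Möbius map commuting with $\sigma$ is the identity on $F$. So $\mu_1=\mu_2$ on $F$, and $\epsilon=0$.

*Case 3: $\mu_2=\kappa$.* Since $\mathcal N^*(\kappa)=\{\kappa\}$, the set $\mu_1^{-1}(\kappa)$ is $\tau$-invariant. It has one or two points, so it lies in $F$. Thus $\epsilon\le1$, which suffices if $\deg\mu_1=1$.

If $\deg\mu_1=2$, then $\Phi:E_1\to E^*$ is the normalization map. As in Case 1, it maps the scheme $F$ to the singular point, whose first coordinate must be $\kappa$. So $\epsilon=0$. ∎

## 6. The operator is bidiagonal

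Choose a long interval $J=[j_0,j_1]\subset[0.55N,0.65N]$ such that, for every $k$ within distance $10$ of $J$, both $k$ and $N-k$ are good and (7) holds. The arguments below then apply to both orders of the $x$'s.

Let $(a_i)_{i\in\mathbb Z}$ be the chain with $a_i=\alpha_i$ on $J$. Choose the coordinate $z$ so that all $a_i$, and all points adjacent to the grid, are finite.

**Lemma 6.** *After multiplying $L$ by a rational function of $z$, we have $L(\lambda)\phi_k\in\operatorname{span}(\chi_{k-1},\chi_k)$ for $j_0<k\le j_1$.*

*Proof. Step 1: model pencils.* Let $j\in\{j_0,j_0+1\}$. Consider the forms $G$ of bidegree $(2,2)$ vanishing at

$$(\alpha_{j-1},\alpha_j),\quad(\alpha_j,\alpha_{j+1}),\quad(z_j,z_{j-1}),\quad(\alpha_j,\alpha_j).$$

The first three are smooth points of $E$, and the last is not on $E$. Restriction therefore identifies these forms with the sections of a line bundle of degree $5$ on $E$. By Lemma 5, the pencils $G^1-\lambda G^0$ of such forms with $G^1=\mu G^0$ on $E$ form a space of dimension at least $3$. Let $\mathcal T_j$ be the corresponding space of operator pencils

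$$T=\phi_j\,L_{G^1-\lambda G^0}\circ\big((z-\alpha_j)\phi_j\big)^{-1}.$$

For $j\le k\le j_1$, the function $f=\phi_k/((z-\alpha_j)\phi_j)$ is a combination of the fractions $1/(z-\alpha_i)$ with $j\le i\le k$. By (5), $L_Gf$ is a combination of those with $j<i\le k+1$. Its residue at $\alpha_{k+1}$ is a multiple of $G(\alpha_{k+1},\alpha_k)$. If $k>j$, it vanishes at $z_j,\dots,z_{k-2}$, and its value at $z_{k-1}$ is a multiple of $G(z_{k-1},z_k)$. By (6) and (7), every $T\in\mathcal T_j$ thus satisfies $T(\lambda_j)\phi_j=0$ and

$$T(\lambda_k)\phi_k\in\mathbb C\chi_{k-1},\qquad T(\alpha_k^*)\phi_k\in\mathbb C\chi_k\qquad(j\le k\le j_1). \tag{8}$$

*Step 2: matching one row.* Fix a generic point $y$. Let $\mathcal K$ be the four-dimensional space of rows on $\mathcal N(y)$ whose coefficient at each $y'\ne y$ is a multiple of $\lambda-\mu(y,y')$.

Taking the row at $y$ maps $\mathcal T_j$ injectively into $\mathcal K$. Indeed, if that row is zero, then both functions in (8) vanish at $y$, hence identically. So $T$ kills three consecutive $\phi_k$, which forces $T=0$.

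The image of $\mathcal T_j$ is therefore the hyperplane of rows that kill $\phi_j$ at $\lambda_j$. The row $(\lambda-\lambda_{j_0})\mathrm{ev}_y$ shows that the two hyperplanes differ. So some $T\in\mathcal T_{j_0}+\mathcal T_{j_0+1}$ has the same row at $y$ as $L$.

For $j_0<k<j_1$, the two sides of $(S_k)$ for $T$ are multiples of $\chi_k$ that agree at $y$. Hence $T$ satisfies these $(S_k)$ identically.

*Step 3: $T$ is a multiple of $L$.* Suppose not. By Proposition 3(c), $T$ has coefficients of degree $O(1)$. So there are four consecutive indices $x$ well inside $J$ at which the row of $T$ is finite and independent of row $x$ of $A$.

Call a row on the grid *admissible* if it satisfies $(S_k)$ for $j_0<k<j_1$. Suppose its last entry is at $z_x$, with $x$ well inside $J$. Then $(S_x)$ shows that this entry is a multiple of $\lambda-\alpha_x^*$. By $(S_{x-1})$ and (4), it cannot be the only nonzero entry. Hence the space $\mathcal D_x$ of admissible rows on $\{z_x,z_{x+1}\}$ has dimension at most one.

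At each of our four indices $x$, the rows of $T$ and $A$ are admissible, and their entries at each of $z_{x\pm1}$ are proportional. Eliminating either entry shows that their span is $\mathcal D_{x-1}+\mathcal D_x$.

Write the four indices as $x-1,\dots,x+2$. Only $\mathcal D_{x-1},\mathcal D_x,\mathcal D_{x+1}$ meet columns $x,x+1$. So the restrictions of these four rows of $A$ to those columns span at most three dimensions. This contradicts (N3).

We may therefore replace $L$ by $T$. Since $\lambda_k\ne\alpha_k^*$, (8) proves the lemma. ∎

## 7. A global normal form

We now remove all exceptional indices. Put $j=j_1-4$, and let $m\in\{j+2,j+4\}$. Define

$$Q_i=(a_i,a_{i+1}),\quad D_m=\prod_{i=0}^m(z-a_i),\quad D'_m=\prod_{i=1}^{m+1}(z-a_i),\quad M_m[G]=D'_m\,L_G\,D_m^{-1}.$$

The ratios $D_m/\varpi_m$ and $D_m'/\varpi_{m+1}$ do not depend on $m$. So there is a single pencil $G$ over $\mathbb C(z)$ with

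$$M_m:=\varpi_{m+1}L\varpi_m^{-1}=M_m[G]$$

for both values of $m$. Let $\mathcal I$ be the six-dimensional space of polynomials

$$c(z-a_{-1})(z-a_0)+c'(w-a_0)(w-a_1)+(z-a_0)(w-a_0)h(z,w),$$

where $h$ has bidegree at most $(1,1)$.

Regard $\mathcal P_m$ as the space of binary forms of degree $m$. Everything is then Möbius covariant, so at any point $y\in\mathbb P^1$ we may compute in a coordinate in which $\mathcal N(y)$ avoids $\infty$. The residue pairing on $\mathbb C[w]/\Omega(y,w)$ is perfect. Hence $L_Hf$ is regular at $y$ for all $f\in\mathcal P_2$ exactly when the coefficients of $H$ are regular at $y$.

**Lemma 7.** *$M_m[H]$ maps $\mathcal P_m$ into itself for both values of $m$ if and only if $H\in\mathcal I$.*

*Proof.* If $a_{-1},\dots,a_{m+1}$ are distinct, sufficiency follows from (5), as in §6. The general case follows by continuity in $(E,Q_0)$.

For necessity, view $H|_E$ as a rational section of $\mathcal O_E(2,2)$. The hypothesis makes $H\,D'_m(z)/D_m(w)$ a regular section on $E$. The divisor of the ratio of binary forms $D'_m(z)/D_m(w)$ telescopes to

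$$Q_m+Q_{m+1}-Q_{-1}-Q_0. \tag{9}$$

The points $Q_{j+2},\dots,Q_{j+5}$ are distinct. Using both values of $m$, we find that $H|_E$ is a section of $\mathcal O_E(2,2)(-Q_{-1}-Q_0)$.

This bundle has a six-dimensional space of sections. Restriction maps $\mathcal I$ isomorphically onto it, because $E\in\mathcal I$ would force $a_{-1}=a_0=a_1$. After subtracting an element of $\mathcal I$, the operator $L_H$ is thus multiplication by a function $r(z)$. Then $r(z)(z-a_{m+1})/(z-a_0)$ is constant for both values of $m$, so $r=0$. ∎

**Lemma 8.** *Let $H$ be a pencil of forms of bidegree $(2,2)$ with $L_H=g_1Lg_2$, where $g_1,g_2$ are nonzero rational functions. Let $\ell$ be a nonzero combination of evaluations at two finite points that are not poles $\alpha_i$. Then $\ell$ cannot kill $L_H(\lambda)[1/(w-\alpha_k)]$ for all $\lambda$ and all $k\in J$.*

*Proof.* Along a chain $(y_i)$ define tridiagonal pencils

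$$X_{ik}=\frac{H(y_i,y_k)}{\Omega_w(y_k,y_i)},\qquad Y_{ik}=\frac{H(y_i,y_k)}{\Omega_w(y_i,y_k)}\qquad(|i-k|\le1).$$

They are conjugate by a diagonal matrix, and $Y$ is the matrix of $L_H$ along the chain. By (5), along the poles $X$ is the matrix of $L_H$ on the fractions $1/(z-\alpha_k)$.

Suppose $\ell$ kills all the stated functions. The numbers $\ell(1/(z-\alpha_i))$, at most one of which is zero, then annihilate the columns $k\in J$ of $X$.

The $4\times4$ determinant expressing (N3) for columns $0,1$ of $X$ is a function of $(y_0,y_1)\in E$ of degree $O(1)$. It vanishes at $(\alpha_k,\alpha_{k+1})$ and $(\alpha_{k+1},\alpha_k)$ whenever $k,k+1\in J$. Every component contains many of these points, so the determinant vanishes identically. The same then holds for $Y$, and for the pencil of Proposition 3. At good grid points this contradicts (N3). ∎

**Lemma 9.** *The pencil $G$ lies in $\mathcal I$. After possibly interchanging $z_0,z_1$ and possibly interchanging $z_{N-1},z_N$, the grid is part of a chain. Moreover*

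$$(M_mf)(z_x)=\sum_{x'}\widehat A_{xx'}(\lambda)f(z_{x'})\qquad(f\in\mathcal P_m),$$

*where $\widehat A$ is a tridiagonal pencil with nonzero rows and $\widehat A(\lambda_n)(\varpi_mW_n)=0$ for all $n$.*

We identify the rows of $\widehat A$ with relations through the rescaling by $\varpi_m$.

*Proof.* Put $\Delta=\{z_0,\dots,z_{j-1}\}$ and $\Delta'=\Delta\setminus\{z_{j-1}\}$. Let $\delta$ be the indicator function of $\Delta'$. By Lemma 6,

$$M_m(\pi_j\mathcal P_{m-j})\subset\pi_{j-1}\mathcal P_{m-j+1}.$$

Since $m-j\ge2$, reduction modulo $\Omega$ shows that $M_m(\pi_jh)$ has order at least $\delta(y)$ at $y$ for every polynomial $h$.

At a point $y$, write $M_m=(z-y)^{o(y)}L_{H}$, where $H$ is regular and nonzero at $z=y$. Put $\rho_y(f)=(L_Hf)(y)$.

*Claim. If $o(y)<\delta(y)$, then $\rho_y$ is a nonzero relation supported in $\mathcal N(y)\cap\Delta$, and $o(y)=\delta(y)-1$.*

Indeed, $\rho_y$ kills the ideal $(\pi_j,\Omega(y,\cdot))$, so it is a combination of evaluations on $\mathcal N(y)\cap\Delta$. It kills $\varpi_mR_n$ at $\lambda_n$ for $n\le m$, so it is a relation by Lemma 1(c).

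Its support contains two points $y',y''$, and $\Omega_z(y,\cdot)$ cannot vanish at both. If it did, they would be the two roots of $E(y,\cdot)$, and the chain through the smooth point $(y,y')$ would stay in $\{y,y',y''\}$. Say $\Omega_z(y,y')\ne0$.

The polynomial $f=\Omega(y,w)\pi_j(w)/(w-y')$ is divisible by $\pi_j$. Modulo $\Omega(z,w)$ we have

$$\Omega(y,w)\equiv-(z-y)\Omega_z(y,w)+O((z-y)^2).$$

So $M_mf$ has order exactly $o(y)+1$ at $y$. This proves the claim.

*There are no poles.* If $\mathcal N(y)$ meets $\Delta$, it contains none of $\alpha_{j+3},\alpha_{j+4},\alpha_{j+5}$, so $o(y)$ is the same for both values of $m$.

Suppose $o(y)<0$. By the claim and Lemma 1(b), we have $o(y)=-1$, and $y\notin\Delta$ is adjacent to both $z_0$ and $z_1$. There are no short cycles, so $y$ is unique and $z_0,z_1$ are not adjacent. Neither $\mathcal N(z_0)\cap\Delta$ nor $\mathcal N(z_1)\cap\Delta$ can then support a relation. Hence $o(z_0),o(z_1)\ge1$. For generic $t$, the operator

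$$\frac{(z-y)(z-t)}{(z-z_0)(z-z_1)}\,M_m$$

preserves $\mathcal P_m$ for both values of $m$, and all its values vanish at $t$. This contradicts Lemmas 7 and 8.

So $o\ge0$ everywhere, and $G$ lies in $\mathcal I$. The same argument with the factor $(z-t)/(z-y)$ shows that $o(y)=0$ for $y\in\Delta$.

*The grid is a chain.* By the claim, $\rho_y$ is a nonzero relation for every $y\in\Delta'$. By Lemma 1(b), either $y$ has two neighbours in $\Delta$, or $\mathcal N(y)\cap\Delta=\{z_0,z_1\}$. Moreover, if $z_0\notin\mathcal N(y)$, then $\mathcal N(y)$ is a triple of consecutive grid points.

The vertex $z_{j-1}$ has only the neighbour $z_{j-2}$ in $\Delta$. Its component is therefore a path whose last edge is $\{z_0,z_1\}$. Any other component would be a long cycle. Its vertex of largest index would be the largest element of three different consecutive triples, which is impossible. So the path covers $\Delta$. It is $z_{j-1},z_{j-2},\dots,z_2$, followed by $z_1,z_0$ in some order.

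Now repeat §§6–7 with the $x$'s reversed. This gives a pencil in $\mathcal I$ that is a $\mathbb C(z)$-multiple of $G$. Neither pencil, as a form, has a linear factor in $z$: replacing that factor by $z-t$ would contradict Lemma 8. So the two pencils agree up to a constant. Since $j\ge0.55N$, the two arguments together cover the grid. ∎

From now on let $m=j_1$.

**Lemma 10.** *The rows of $\widehat A$ are independent. Hence $\widehat A$ has the $N+1$ simple eigenvalues $\lambda_n$, with eigenvectors $\varpi_mW_n$.*

*Proof.* By Lemma 1, rows $3,\dots,N-3$ of $\widehat A$ are multiples of the same rows of $A$. Row $2$ is a combination of rows $0,1,2$ of $A$ that involves row $2$. Rows $0,1$ are combinations of rows $0,1$ of $A$. The other end is similar. It remains to prove that the two rows at each end are independent.

The chain $a_{m+1},a_m,\dots,a_1$ starts off the grid. If it meets the grid, it enters at an end and then follows the grid for fewer than $m$ steps. By symmetry we may assume that it misses $z_{N-1}$ and $z_N$. Then $D'_m$ is nonzero at these points, and Lemma 8 shows that the last two rows are independent.

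Solving downwards from $x=N$ now shows that $\ker\widehat A(\lambda_n)$ is one-dimensional for all but at most two values of $n$. The last two coordinates are found from rows $2$ and $0$, each of which can fail for at most one $n$.

If the first two rows were dependent, $M_m(\lambda)$ would be singular on $\mathcal P_m$ for every $\lambda$. Then at least $N-1$ of the independent vectors $\varpi_mW_n$ would be restrictions of elements of $\mathcal P_m$. This is impossible, since $m+1<N-1$. ∎

## 8. Deformation to the elliptic family

Number the grid along its chain, and put $B=(z_0,z_{-1})$ and $B'=(z_N,z_{N+1})$. Row $0$ of $\widehat A$ kills $(w-z_0)(w-z_1)$. By the residue formula, this says that $G\,D'_m(z)/D_m(w)$ vanishes at $B$. The same holds at $B'$. By (9), $G^0$ and $G^1$ are sections of

$$\mathcal L=\mathcal O_E(2,2)(-Q_{-1}-Q_0-B-B').$$

This bundle has degree $4$. It has positive degree on each component: if $E$ is reducible, then either $B,B'$ or $Q_{-1},Q_0$ lie on different components.

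The sections $G^0,G^1$ generate a subsheaf isomorphic to $\mathcal M$. By Lemma 5 its colength is at least $2$. So they vanish on some subscheme $Z\subset E$ of length two. Let $\mathcal F\subset\mathcal L$ be the sheaf of sections vanishing on $Z$.

We claim that $H^1(\mathcal F)=0$. By duality it suffices to show that every map $\mathcal F\to\mathcal O_E$ is zero. It cannot be injective, since $\chi(\mathcal F)=2>\chi(\mathcal O_E)$. A nonzero map that is not injective would give, on one component $\mathbb P^1$, a nonzero map from a line bundle of degree at least $-1$ to $\mathcal O(-2)$. That is also impossible. Hence $H^0(\mathcal F)=\operatorname{span}(G^0,G^1)$, and this pencil deforms along with $(E,Q_0,B,Z)$.

These data deform to generic data with $E$ smooth. Indeed, the triples $(E,Q_0,B)$ with $Q_0,B$ smooth points form a smooth variety $S$, in which smooth curves are dense. The condition $Z\subset E$ is given locally by two equations in $S\times\operatorname{Hilb}^2(\mathbb P^1\times\mathbb P^1)$. The fibres over $S$ have dimension two, so every component dominates a component of $S$.

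During the deformation, define the grid and $(a_i)$ as the chains through $B$ and $Q_0$. The space $\mathcal I$, the operator $M_m[G]$ and the pencil $\widehat A$ vary continuously. By Lemma 10, so do the eigenvalues and eigenvectors. **It therefore suffices to show that generic data give an elliptic system.**

For generic data, identify $E$ with $\mathbb C^*/p^{\mathbb Z}$ so that $(z,w)=(\zeta(\xi),\zeta(q\xi))$ and $\zeta(\xi)=\zeta(1/\xi)$. Let $Q_0$, $B$, $B'$ and the two points of $Z$ be

$$\xi=1/u,\quad 1/t_0,\quad 1/t_1,\quad 1/t_2,\quad 1/t_3.$$

Then $z_x=\zeta(t_0q^x)$, $a_i=\zeta(q^i/u)$ and $t_0t_1=q^{-N}$. Define $v$ by $t_0t_1t_2t_3uv=q$.

Each member of the pencil has two more zeros $1/t_4,1/t_5$. By Abel's theorem we may take $u^2t_0\cdots t_5=q^3$. Choose the member with

$$t_4=q^{n+1}/u,\qquad t_5=vq^{1-n}.$$

Its parameter is $\lambda=\zeta^*(q^n)$, where $\zeta^*(\xi)=\mu(u/(q\xi))$ has degree two and is invariant under $\xi\mapsto uv/\xi$.

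Write $\zeta$ as a quotient with denominator $\theta(c\xi)\theta(c/\xi)$, and divide all functions by this denominator. Comparing zeros, poles and the multiplier $q^{-2}$ under $\xi\mapsto p\xi$, we find that the coefficient of $f(q\xi)$ in $L_Gf$ becomes a constant multiple of

$$\mathsf A(\xi)=\frac{\theta(u\xi)\theta(qu\xi)\prod_{i=0}^5\theta(t_i\xi)}{\xi^2\,\theta(\xi^2)\theta(q\xi^2)}.$$

Put

$$f_k=\frac{(t_0\xi,\,t_0/\xi)_k}{(\xi/u,\,1/(u\xi))_{k+1}},\qquad g_k=\frac{(t_0\xi,\,t_0/\xi)_k}{(q\xi/u,\,q/(u\xi))_{k+1}}.$$

The computation in Step 1 of Lemma 6, with $j=0$, gives $L_Gf_k=\mathsf a_kg_k+\mathsf b_kg_{k-1}$, where $\mathsf b_0=0$. We read off $\mathsf a_k$ from the pole at $\xi=uq^{-k-1}$, and $\mathsf b_k$ from the value at $\xi=t_0q^{k-1}$. Only the term $\mathsf A(\xi)f_k(q\xi)$ contributes to either. Using $\theta(a)=-a\,\theta(1/a)$, we have

$$\frac{\mathsf A(\xi)f_k(q\xi)}{g_{k-1}(\xi)}=qu^2\,\frac{\theta\big(\frac{t_0}{q\xi}\big)\,\theta(t_0q^{k-1}\xi)\,\theta(t_0q^k\xi)\,\theta\big(\frac{q^k}{u\xi}\big)}{\theta(\xi^2)\,\theta(q\xi^2)\,\theta(q^{k+1}\xi/u)}\prod_{i=1}^5\theta(t_i\xi).$$

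For $k=0$ this uses $(a)_{-1}=1/\theta(a/q)$. Up to a common factor independent of $k$, we obtain

$$\mathsf a_k=\frac{\theta(t_0q^k/u)\prod_{i=1}^5\theta\big(\frac{q^{k+1}}{ut_i}\big)}{q^k\,\theta(t_0q^{2k}/u)},\qquad
\mathsf b_k=-\frac{\theta(q^k)\prod_{i=1}^5\theta(t_0t_iq^{k-1})}{q^k\,\theta(t_0q^{2k}/u)}.$$

Since $\mathsf a_n=0$, the operator kills $\sum_{k\le n}r_kf_k$, where $r_0=1$ and $r_{k+1}=-r_k\mathsf a_k/\mathsf b_{k+1}$. This sum is exactly $f_0(\xi)V_n(\xi)$, with $V_n$ as in (2).

Thus, up to a fixed diagonal factor, the $N+1$ eigenvectors of the generic $\widehat A$ are $V_n(t_0q^x)$, with eigenvalues $\zeta^*(q^n)$. This proves the first assertion of Theorem A. ∎

## 9. The converse, and small sizes

Let $N\ge3$. For a nondegenerate system, the proof of Lemma 1 gives the exact dimensions of the following spaces of relations:

- one on each end pair of grid points;
- two on each end triple;
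- one on each of the other $N-3$ consecutive triples.

Let $\mathcal B$ be the closed set of triples $(W,z,\lambda)$ for which these spaces, and their duals, have at least these dimensions. Near a nondegenerate point of $\mathcal B$ the dimensions are constant, so the pencils can be chosen continuously. Hence nondegeneracy and distinctness of the poles persist nearby.

The set $\mathcal B$ contains $\mathcal E_N$, which contains the $q$-Racah systems. These are nondegenerate, so a generic elliptic system is nondegenerate. Its poles $\alpha_k=\zeta(q^k/u)$ for $k<N$ are distinct. The last pole can be moved away from them by adding a small multiple of the last row of $A^*$ to the preceding row. This completes the proof of Theorem A.

*Proof of Theorem B.* The space of all triples has dimension $(N+1)(N+3)$. The condition that an $(N+1)\times c$ matrix has a kernel has codimension at most $\max(0,N+2-c)$.

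Take $c=4$ for each end pair, $c=5$ for the additional relation on each end triple, and $c=6$ for the other triples. Each of the two equations in (1) then has codimension at most

$$2(N-2)+2(N-3)+(N-3)(N-4)=(N-1)(N-2).$$

So at a generic elliptic system, $\mathcal B$ has local dimension at least

$$(N+1)(N+3)-2(N-1)(N-2).$$

For $N=3,4,5$ this equals $20,23,24$.

By §8, elliptic systems are parametrized algebraically. There are nine parameters for $(E,Q_0,B,Z)$, three for the coordinate $\lambda$ on the pencil, and $2N+1$ for rescalings. Hence $\mathcal E_N$ and its finitely many renumberings have dimension at most $2N+13$. For $N=3,4,5$ this equals $19,21,23$.

So every neighbourhood of a generic elliptic system contains nondegenerate bispectral systems with distinct poles that lie outside all these sets. ∎
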